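\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\M}{\mathbb M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ts}{\tilde\sigma}

\title{Infinite linear patterns in dense sets:\\ a counterexample and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez stated that every set of positive upper Banach density has a shift containing any finite family of ordered linear configurations with a common positive leading coefficient and non-zero partial sums. We show that this is false, already for the two forms $x$ and $x-2y+2z$, so it cannot be proved at full strength. We prove it under one extra hypothesis on the ratios of consecutive partial sums. The corrected theorem still contains Szemer\'edi's theorem and the density finite sums theorem, and our proof uses no nilsystems, uniformity seminorms or structure theorem.
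\end{abstract}

\section{Introduction}

Fix $k,d\in\N$. To a vector $w\in\Z^d$ and a set $B\subseteq\N$ we attach the ordered linear configuration
\[
L_w(B)=\{kb_0+w_1b_1+\dots+w_db_d : b_0>b_1>\dots>b_d \text{ in } B\}.
\]
The \emph{partial sums} of $w$ are $s_0=k$ and $s_j=k+w_1+\dots+w_j$ for $1\le j\le d$. We call $w$ \emph{admissible} if none of them is zero.

The subject starts from the density finite sums theorem of Kra, Moreira, Richter and Robertson.

\begin{theo}[\cite{KMRR25}]\label{fs}
Let $A\subseteq\N$ have positive upper Banach density and let $m\in\N$. For some $t\ge0$ and some infinite $B\subseteq\N$, every non-empty sum of at most $m$ distinct elements of $B$ lies in $A-t$.
\end{theo}

The main theorem of Hern\'andez \cite[Theorems 1.2 and 1.3]{Her} is that the following generalization holds for all $k,r,d\in\N$.

\begin{quote}
$\mathbf H(k,r,d)$: if $A\subseteq\N$ has positive upper Banach density, then there are $t\geq 0$ and an infinite $B\subseteq\N$ with $L_w(B)\subseteq A-t$ for all admissible $w\in\{-r,\dots,r\}^d$.
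\end{quote}

Our first result is that this is false, and that restricting to non-negative coefficients does not repair it.

\begin{theo}\label{false}
Let $k=1$ and $d=2$, and let $W$ be either of the admissible families
\[
W_1=\{(0,0),(-2,2)\},\qquad W_2=\{(0,0),(1,0),(2,0),(1,4),(2,3)\}.
\]
There is a set $A\subseteq\N$ of positive upper Banach density such that $\bigcup_{w\in W}L_w(B)\not\subseteq A-t$ for every $t\ge0$ and every infinite $B\subseteq\N$. In particular $\mathbf H(1,2,2)$ is false.
\end{theo}

A \emph{step} of an admissible vector $w$ is a pair $(s_{j-1},s_j)$ with $w_j\ne0$, and its \emph{ratio} is $s_j/s_{j-1}$. In $W_1$ the steps $(1,-1)$ and $(-1,1)$ have the same ratio. In $W_2$ so do $(1,2)$ and $(3,6)$, and also $(1,3)$ and $(2,6)$. Our main result says that excluding such coincidences is enough.

\begin{theo}\label{main}
Let $W\subseteq\Z^d$ be a finite family of admissible vectors, and let $\cE\subseteq\Z^2$ be the set of all their steps. Assume that distinct elements of $\cE$ have distinct ratios. If $A\subseteq\N$ has positive upper Banach density, then there are $t\ge0$ and an infinite $B\subseteq\N$ such that $L_w(B)\subseteq A-t$ for all $w\in W$.
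\end{theo}

\begin{cor}\label{range}
$\mathbf H(k,r,d)$ holds if $r=1$, and also if $k>2r^2(d-1)$. For $k=1$ it holds if and only if $r=1$ or $d=1$.
\end{cor}

\begin{proof}
If $r=1$, all partial sums of admissible vectors are positive, and the ratio $1\pm1/s$ determines the step $(s,s\pm1)$. In general a step has the form $(k+u,k+u+j)$ with $|u|\le r(d-1)$ and $0<|j|\le r$. Two steps with equal ratios satisfy $(j-j')k=j'u-ju'$. When $k>2r^2(d-1)$ this forces $j=j'$, and then $u=u'$. Finally, $\mathbf H(1,r,d)$ with $r,d\ge2$ implies $\mathbf H(1,2,2)$, by padding $w$ with zeros and deleting the $d$ least elements of $B$.
\end{proof}

The case $r=1$ contains Theorem~\ref{fs}. The case $d=1$ contains Szemer\'edi's theorem and Kousek's theorem on two-term patterns \cite{Kou}. We do not claim that the hypothesis of Theorem~\ref{main} is necessary, and we leave open the exact classification of the families $W$ for which its conclusion holds.

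The error in \cite{Her} is in Proposition 5.1, which bounds averages of $b_nT^{c_1n}f_1\cdots T^{c_sn}f_s$ by uniformity seminorms without requiring the $c_i$ to be distinct. Take $s=2$, $c_1=c_2=1$, $b_n=1$, and let $f_1=f_2$ be a $\pm1$-valued function of mean zero on a Bernoulli shift. The average is $1$ and the claimed bound is $0$. Proposition 5.2 and Corollary 5.3 of \cite{Her} apply this bound with exponents that coincide whenever two ratios do.

Our proof of Theorem~\ref{main} keeps the outline of \cite{KMRR25,Her}: we build a measure on progressions, prove a recurrence property for it, and construct $B$ by induction. Those papers rest on the Host--Kra structure theorem, equidistribution on nilmanifolds and seminorm estimates. The extension of Theorem~\ref{fs} to abelian groups in \cite{AJS} rests on nilspace theory, and the short argument of \cite{KMRR26} treats the sumset $B+C$. We replace the pronilfactor by a space of correlation sequences. This factor is characteristic essentially by its definition, and all the equidistribution we need follows from the convergence of multiple ergodic averages, which has proofs free of nilsystems \cite{Aus,Wal}. The only other substantial input is multiple recurrence. It is equivalent to Szemer\'edi's theorem, which Theorem~\ref{main} implies.

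Several ingredients have precedents. Defining structured functions by duality with the averages to be controlled is a familiar device; see \cite{Wal}. Frantzikinakis \cite{Fra} used convergence theorems to obtain regularity of correlation sequences. Gutman and Lian \cite{GL} built uniquely ergodic models of the Host--Kra factors by a different method. Proposition~\ref{base} is modelled on \cite[Proposition 6.1]{HK} and its use in \cite{KMRR24}, where distality plays the role that convergence plays here.

The next two examples prove Theorem~\ref{false}. The first is elementary. It combines the paperfolding sequence with a variant of the set of Straus recalled in \cite[Example 1.5]{Her}.

\begin{ex}[The family $W_1$]\label{paper}
Write a non-zero $2$-adic integer as $2^vu$ with $u$ odd. Set $\chi(2^vu)=1$ if $u\equiv1\pmod4$ and $\chi(2^vu)=-1$ if $u\equiv3\pmod 4$. Then $\chi$ is locally constant on $\Z_2\setminus\{0\}$, and $\chi(-\xi)=-\chi(\xi)$. For $n\in\N$ let $g(n)=\chi(1)+\dots+\chi(n)$. Enumerate $\Z=\{m_1,m_2,\dots\}$ and put
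\[
A_0=\N\setminus\bigcup_{j\ge1}\{n\ge2^{j+2}: n\equiv m_j \pmod{2^{j+2}}\}.
\]
The $j$th deleted set has at most $N/2^{j+2}$ elements in $[1,N]$, so $A_0$ has lower density at least $3/4$. No sequence of distinct elements of $A_0$ converges in $\Z_2$ to an element of $\Z$. Let $A\subseteq A_0$ be a set of upper density at least $3/16$ on which $g$ is constant modulo $4$.

Suppose that $B$ is infinite and that $t+x$ and $t+x-2y+2z$ lie in $A$ for all $x>y>z$ in $B$. Passing to an infinite subset, we may assume that $B$, listed in increasing order, converges to some $\beta\in\Z_2$. Then $t+\beta$ is a limit of distinct elements of $A_0$, so $\beta\notin\Z$. Define $G:\Z\to\Z$ by $G(0)=0$ and $G(i)-G(i-1)=\chi(\beta+i)$. Note that $G(i)\equiv i\pmod2$. Passing to a further subset, we may assume that $G(t-2b)$ is constant modulo $4$ for $b\in B$.

Fix $y>z$ in $B$. For large $x\in B$, local constancy gives
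\[
g(t+x)-g(t+x-2y+2z)=\sum_{t-2y+2z<i\le t}\chi(x+i)=G(t)-G(t-2y+2z).
\]
Hence
\begin{equation}\label{cong}
G(t-2y+2z)\equiv G(t)\pmod 4\qquad\text{for all $y>z$ in $B$.}
\end{equation}
Next, for fixed $i\in\Z$ and large $b\in B$ we have $\chi(\beta-2b+i)=\chi(-\beta+i)=-\chi(\beta-i)$. Summing over $i$, we find that for fixed $p,q\in\Z$ and all large $b\in B$,
\[
G(q-2b)-G(p-2b)=G(-q-1)-G(-p-1).
\]
Apply this first with $(p,q)=(t,-t-1)$ and a large $b=z$, and then with $(p,q)=(t,t+2z)$ and a larger $b=y$:
\begin{align*}
G(-t-1-2z)-G(t-2z)&=G(t)-G(-t-1),\\
G(t-2y+2z)-G(t-2y)&=G(-t-1-2z)-G(-t-1).
\end{align*}
Adding the two identities gives
\[
G(t-2y+2z)-G(t)=G(t-2y)+G(t-2z)-2G(-t-1)\equiv 2t+2(t+1)\equiv2\pmod4,
\]
which contradicts \eqref{cong}.
\end{ex}

\begin{ex}[The family $W_2$]
Let $\Gamma$ be the group of maps $z\mapsto2^p3^qz+h$ of the $5$-adic integers $\Z_5$, where $p,q\in\Z$ and $h\in\Z[1/6]$. It preserves Haar measure and acts freely on $\Z_5\setminus\Q$. A measure-preserving action of a countable amenable group has, off a null set, the same orbits as a single transformation \cite{OW,CFW}. As $\Gamma$ is solvable, there are a conull invariant Borel set $\Omega\subseteq\Z_5\setminus\Q$ and a Borel bijection $V$ of $\Omega$ whose orbits are the $\Gamma$-orbits.

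When $Vz=2^p3^qz+h$, put $\kappa(z,Vz)=\mathbf i^p\mathbf j^q$ in the quaternion group $Q_8$. Since $V$ has no periodic points, $\kappa$ extends uniquely to all pairs in a common orbit so that $\kappa(z,z')\kappa(z',z'')=\kappa(z,z'')$. Since $Q_8/\{\pm1\}$ is abelian,
\[
\kappa(z,2^p3^qz+h)=\pm\mathbf i^p\mathbf j^q\qquad\text{for all }z\in\Omega,\ p,q\in\Z,\ h\in\Z[1/6].
\]
By Lusin's theorem there is a compact set $K\subseteq\Omega$ of positive measure on which all the functions $z\mapsto\kappa(z,\gamma z)$, $\gamma\in\Gamma$, are continuous. By the ergodic theorem there are $y\in\Omega$ and a set $H\subseteq\N$ of positive upper density such that $y+H\subseteq K$ and $\kappa(y,y+h)$ is constant for $h\in H$. Choose $N_j\in\N$ with $N_{j+1}>N_j+2j$ and $N_j\to y$ in $\Z_5$. The set
\[
A=\bigcup_{j\geq 1}\big(N_j+(H\cap[1,j])\big)
\]
has positive upper Banach density, and it has the following property.

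\smallskip
$(*)$ \emph{If $h\in\N$, and $n_i,n_i+h\in A$ with $n_i\to\infty$ and $n_i\to z$ in $\Z_5$, then $z,z+h\in K$ and $\kappa(z,z+h)=1$.}
\smallskip

Indeed, for large $i$ the numbers $n_i$ and $n_i+h$ lie in the same block, say the $j$th. The conclusion then holds for the point $y+n_i-N_j$ in place of $z$, and these points converge to $z$.

Suppose that $L_w(B)\subseteq A-t$ for all $w\in W_2$. Delete the two least elements of $B$, and pass to an infinite subset converging to some $\beta\in\Z_5$. Write $z_s=t+s\beta$. Apply $(*)$ to the numbers $t+b_0+(s-1)b_1$, where $s\in\{1,2,3\}$ and $b_0>b_1$ tend to infinity in $B$. For each $b\in B$ and each $(s,s')\in\{(1,2),(1,3),(2,6),(3,6)\}$ we obtain
\[
z_s,\ z_s+(s'-s)b\in K\qquad\text{and}\qquad\kappa\big(z_s,z_s+(s'-s)b\big)=1.
\]
Let $\gamma_m(z)=t+m(z-t)$. As $\gamma_3(z_1+b)=z_3+3b$, it follows that $\kappa(z_1+b,\gamma_3(z_1+b))=\kappa(z_1,z_3)$. Letting $b\to\beta$ gives $\kappa(z_2,z_6)=\kappa(z_1,z_3)$. In the same way, $\gamma_2(z_1+2b)=z_2+4b$ gives $\kappa(z_3,z_6)=\kappa(z_1,z_2)$. Therefore
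\[
\kappa(z_1,z_2)\kappa(z_1,z_3)=\kappa(z_1,z_6)=\kappa(z_1,z_3)\kappa(z_1,z_2).
\]
This is impossible, because $\kappa(z_1,z_2)=\pm\mathbf i$ and $\kappa(z_1,z_3)=\pm\mathbf j$.
\end{ex}

The rest of the paper proves Theorem~\ref{main}. Section~\ref{s2} states the results we quote and introduces correlation sequences. Section~\ref{s3} constructs the measure and states its recurrence property, Lemma~\ref{key}. Section~\ref{s4} deduces the theorem from that lemma, and Section~\ref{s5} proves the lemma.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We write $\E_{n\in I}$ for the average over a finite set $I$. On every space of two-sided sequences, $T$ is the shift $(Tc)(n)=c(n+1)$ and the topology is that of pointwise convergence.

An \emph{invariant mean} on $\Z^D$ is a positive, translation-invariant linear functional on $\ell^\infty(\Z^D)$ sending $1$ to $1$. An example is the limit, along a non-principal ultrafilter, of averages over intervals of growing length. A bounded function $\Psi$ is \emph{almost convergent} if all invariant means give it the same value, denoted $\M_v\Psi(v)$. Such functions form a uniformly closed linear space. If the averages of $\Psi$ over the cubes $v+[1,N]^D$ converge to a constant uniformly in $v$, then $\Psi$ is almost convergent.

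Let $\Lambda$ be an invariant mean on $\Z$ and let $\Psi$ be almost convergent on $\Z^2$. Then
\begin{equation}\label{fubini}
\Lambda_n\Lambda_m\Psi(n,m)=\Lambda_m\Lambda_n\Psi(n,m)=\Lambda_h\Lambda_n\Psi(n,n+h),
\end{equation}
because each of the three expressions defines an invariant mean on $\Z^2$.

\subsection{Two results from ergodic theory}

A \emph{system} $(Y,\nu,R)$ is a standard probability space with an invertible measure-preserving map. The first result is a special case of the main theorem of Austin \cite{Aus}.

\begin{theo}[Convergence]\label{conv}
Let $(Y,\nu,R)$ be a system, let $F_1,\dots,F_m\in L^\infty(\nu)$, and let $\ell_1,\dots,\ell_m:\Z^D\to\Z$ be linear forms. The averages of $\int\prod_iF_i\circ R^{\ell_i(v)}\,d\nu$ over $v\in v_N+[1,N]^D$ converge as $N\to\infty$, to a limit that does not depend on the sequence $(v_N)$.
\end{theo}

The convergence is therefore uniform in the position of the cube. The second result is Furstenberg's multiple recurrence theorem \cite{Fur}. The mean in it exists by Theorem~\ref{conv}.

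\begin{theo}[Recurrence]\label{rec}
Let $(Y,\nu,R)$ be a system and let $G:Y\to[0,1]$ have positive integral. Then $\M_h\int\prod_{|i|\le L}G\circ R^{ih}\,d\nu>0$ for every $L\in\N$.
\end{theo}

\subsection{Correlation sequences}

A \emph{stationary function} on a system $(Y,\nu,R)$ is a measurable map $u:Y\times\Q\to[-1,1]$ with $u(Ry,q)=u(y,q+1)$. For a finite non-empty set $\Theta\subseteq\Q$, let $\cC_\Theta$ be the set of all sequences
\begin{equation}\label{corr}
c(n)=\int\prod_i u_i(y,\theta_in)\,d\nu(y)\qquad(n\in\Z).
\end{equation}
Here the system is arbitrary, the $u_i$ are finitely many stationary functions, and $\theta_i\in\Theta$. A \emph{correlation sequence} is an element of some $\cC_\Theta$.

\begin{lemma}\label{C}
\begin{enumerate}
\item[(a)] $\cC_\Theta$ is a compact, convex, shift-invariant subset of $[-1,1]^\Z$.
\item[(b)] Let $\Phi_N$ be intervals with $|\Phi_N|\to\infty$, and let $u_{N,\theta}:\Q\to[-1,1]$ be arbitrary functions. Every limit point of the sequences $l\mapsto\E_{n\in\Phi_N}\prod_{\theta\in\Theta}u_{N,\theta}(n+\theta l)$ lies in $\cC_\Theta$.
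\item[(c)] If $c$ is a correlation sequence, so is the sequence equal to $c(l/k)$ when $k\mid l$ and to $0$ otherwise.
\item[(d)] If $c_1,\dots,c_m$ are correlation sequences and $\ell_1,\dots,\ell_m:\Z^D\to\Z$ are linear forms, then $v\mapsto\prod_ic_i(\ell_i(v))$ is almost convergent.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply together the factors of \eqref{corr} that have the same $\theta_i$, and pass to their joint law. This shows that we may always take $Y=([-1,1]^\Q)^\Theta$, with $R$ the translation by $1$ and $u_\theta(y,q)=y_\theta(q)$. So $\cC_\Theta$ is the image of the set of invariant probability measures on this compact space under a continuous affine map. Replacing $u_i(y,q)$ by $u_i(y,q\pm\theta_i)$ shifts $c$. This proves (a).

The sequence in (b) is given by \eqref{corr} with the empirical measure of $(u_{N,\theta})_\theta$ along $\Phi_N$ in place of $\nu$, and limits of these measures are invariant.

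For (c), divide each $\theta_i$ by $k$, and add the factor $u(y,q)=1_\Z(q)$ with $\theta=1/k$.

For (d), represent the product of the $c_i$ on the product of their systems. Let $Q$ be a common denominator of all the $\theta$ that occur. We have
\[
u\big(y,\theta\ell_i(v_0+Qv)\big)=u\big(R^{Q\theta\ell_i(v)}y,\ \theta\ell_i(v_0)\big),
\]
so Theorem~\ref{conv} applies on each coset $v_0+Q\Z^D$. Hence the averages over cubes converge uniformly in the position of the cube.
\end{proof}

\section{The progressive measure}\label{s3}

From now on $A$, $W$ and $\cE$ are as in Theorem~\ref{main}. Let $S\subseteq\Z\setminus\{0\}$ consist of $k$ and all partial sums of vectors in $W$.

Put $X=\{0,1\}^\Z$, $a=1_A\in X$ and $E=\{x\in X:x(0)=1\}$. Thus $T^na\in E$ if and only if $n\in A$. Let $X_0$ be the set of limit points of $T^na$ as $n\to+\infty$. Averaging the orbit of $a$ along a F\o lner sequence on which $A$ has positive density, we obtain an invariant measure on $X_0$ that gives $E$ positive mass. Fix an ergodic component $\mu$ with $\mu(E)>0$.

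Let $\mathcal D$ be the set of $g\in L^\infty(\mu)$ for which there is a $\Theta$ such that $(g(T^nx))_{n\in\Z}\in\cC_\Theta$ for almost every $x$. Choose $g_1,g_2,\ldots\in\mathcal D$ that are dense in $\mathcal D$ in the $L^2$ norm, with corresponding sets $\Theta_1,\Theta_2,\dots$. Define
\[
Z=\prod_{i\ge1}\cC_{\Theta_i},\qquad \pi(x)=\big((g_i(T^nx))_{n\in\Z}\big)_{i\ge1},\qquad \mu_Z=\pi_*\mu .
\]
Then $Z$ is a compact metric space on which $T$ acts coordinatewise, $\pi:X\to Z$ is a measurable factor map, and every element of $\mathcal D$ is a function of $\pi$. Let $(\eta_\zeta)_{\zeta\in Z}$ be the disintegration of $\mu$ over $\pi$, and write $\hat f(\zeta)=\int f\,d\eta_\zeta$.

We need two properties of $Z$. The first follows from Lemma~\ref{C}(a),(d) and the Stone--Weierstrass theorem: for $\zeta_1,\dots,\zeta_m\in Z$, $G\in C(Z^m)$ and linear forms $\ell_i:\Z^D\to\Z$,
\begin{equation}\label{ac}
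v\mapsto G\big(T^{\ell_1(v)}\zeta_1,\dots,T^{\ell_m(v)}\zeta_m\big)\quad\text{is almost convergent.}
\end{equation}
The second says that $Z$ captures every correlation between $X$ and $\cC_\Theta$.

\begin{lemma}\label{join}
Let $\nu$ be a $T\times T$-invariant probability measure on $X\times\cC_\Theta$ with first marginal $\mu$. For every $f\in L^\infty(\mu)$,
\[
\int f(x)\,c(0)\,d\nu(x,c)=\int\hat f(\pi(x))\,c(0)\,d\nu(x,c).
\]
\end{lemma}

\begin{proof}
Disintegrate $\nu=\int\delta_x\times\nu_x\,d\mu(x)$ and let $g(x)=\int c(0)\,d\nu_x(c)$. By invariance $\nu_{Tx}=T_*\nu_x$ almost everywhere, so the sequence $(g(T^nx))_n$ is the barycentre of $\nu_x$. It lies in $\cC_\Theta$ by Lemma~\ref{C}(a). Thus $g\in\mathcal D$, so $g$ is a function of $\pi$, and $\int fg\,d\mu=\int(\hat f\circ\pi)g\,d\mu$.
\end{proof}

The map $\pi$ is only defined almost everywhere, so we need a substitute for $\pi(a)$.

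\begin{prop}\label{base}
There are $z\in Z$ and intervals $I_N\subseteq\N$ of length $N$ such that $\E_{l\in I_N}\delta_{(T^la,T^lz)}$ converges weakly to the law $\rho$ of $(x,\pi(x))$ under $\mu$.
\end{prop}

\begin{proof}
By the ergodic theorem, choose $y\in X_0$ such that $(y,\pi(y))$ is generic for $\rho$ along the intervals $[1,N]$. Regard the $T^n$ as maps of the compact space $X\sqcup Z$, and let $\mathcal H$ be the set of their pointwise limit points as $n\to+\infty$. This is a compact semigroup under composition, and $q\mapsto qp$ is continuous for each $p$.

Pick $p\in\mathcal H$ with $pa=y$. The compact subsemigroup $\mathcal Hp$ contains an idempotent $qp$, by the Ellis--Numakura lemma \cite[Theorem 2.5]{HS}. Then $e=p(qp)q$ is also idempotent, since $e^2=p(qp)^3q$. Put
\[
z=qpq\,\pi(y),\qquad z'=pz=e\,\pi(y).
\]
As $ez'=e\,\pi(y)$, the sequence $\operatorname{dist}(T^nz',T^n\pi(y))$ has infimum zero. By continuity of $T$, it is arbitrarily small on arbitrarily long intervals, so some invariant mean vanishes on it. By \eqref{ac} they all do, and hence its Ces\`aro averages tend to zero. It follows that $(y,z')$ is also generic for $\rho$.

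Finally, $(y,z')=(pa,pz)$ is a limit point of the forward orbit of $(a,z)$. Take $I_N=n_N+[1,N]$, where $n_N\in\N$ is chosen so that the first $N$ iterates of $(T^{n_N}a,T^{n_N}z)$ are within $1/N$ of those of $(y,z')$.
\end{proof}

Fix such $z$ and $I_N$, and a non-principal ultrafilter $\mathcal U$ on $\N$. Define
\[
\Phi_N=\{n\in\N:kn\in I_N\},\qquad \Lambda_n\phi(n)=\lim_{N\to\mathcal U}\ \E_{n\in\Phi_N}\phi(n).
\]
Then $\Lambda$ is an invariant mean, and a set of positive mean contains arbitrarily large positive integers. By \eqref{ac} and Proposition~\ref{base},
\begin{equation}\label{gen}
\M_l\,g(T^lz)=\int g\,d\mu_Z\qquad(g\in C(Z)).
\end{equation}

Let $R=\prod_{s\in S}T^s$, acting on $Z^S$ and on $X^S$. Following \cite{KMRR25,Her}, we define probability measures $\ts$ on $Z^S$ and $\sigma$ on $X^S$ by
\[
\int G\,d\ts=\M_m\,G\big((T^{sm}z)_{s\in S}\big)\quad(G\in C(Z^S)),\qquad
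\sigma=\int\prod_{s\in S}\eta_{\zeta_s}\,d\ts(\zeta).
\]
For continuous $g\ge0$ we have $\M_mg(T^{sm}z)\le|s|\,\M_lg(T^lz)$. So by \eqref{gen} the marginals of $\ts$ satisfy $\ts_s\le|s|\mu_Z$. Hence $\sigma$ is well defined and $\sigma_s\le|s|\mu$. Both measures are $R$-invariant. The following lemma is the main step.

\begin{lemma}\label{key}
Let $U_s\subseteq X$, $s\in S$, be clopen sets with $\sigma(\prod_sU_s)>0$, and put
\[
U_s(n)=U_s\cap\bigcap_{s':\,(s,s')\in\cE}T^{-(s'-s)n}U_{s'}.
\]
There are arbitrarily large $n\in\N$ such that $T^{kn}a\in U_k$ and $\sigma(\prod_sU_s(n))>0$.
\end{lemma}

The next proposition supplies the sets to which we first apply it.

\begin{prop}\label{start}
There is $t\in\N$ with $\sigma\big((T^{-t}E)^S\big)>0$.
\end{prop}

\begin{proof}
Let $g:Z\to[0,1]$ be continuous. Applying \eqref{fubini} and \eqref{gen} to $(t,m)\mapsto\prod_sg(T^{t+sm}z)$ gives
\[
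\Lambda_t\int\prod_{s\in S}g(T^t\zeta_s)\,d\ts(\zeta)=\Lambda_m\int\prod_{s\in S}g\circ T^{sm}\,d\mu_Z .
\]
By the bound on the marginals, both sides are Lipschitz in $g$ for the $L^1(\mu_Z)$ norm. So the identity also holds for $g=\widehat{1_E}$. The left side is then $\Lambda_t\sigma((T^{-t}E)^S)$, and the right side is positive by Theorem~\ref{rec}.
\end{proof}

\section{The main result}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t$ from Proposition~\ref{start} and set $U^0_s=T^{-t}E$ for all $s\in S$. Applying Lemma~\ref{key} repeatedly, we find integers $n_1<n_2<\cdots$ in $\N$ and clopen sets $U^i_s=U^{i-1}_s(n_i)$ with $\sigma(\prod_sU^i_s)>0$ and $T^{kn_i}a\in U^{i-1}_k$. By construction the sets $U^i_s$ decrease with $i$, and
\begin{equation}\label{move}
T^{(s'-s)n_i}U^i_s\subseteq U^{i-1}_{s'}\qquad\text{whenever $(s,s')\in\cE$ or $s=s'$.}
\end{equation}

Let $B=\{n_1,n_2,\dots\}$. Take $w\in W$, with partial sums $s_0,\dots,s_d$, and indices $i_0>\dots>i_d\ge1$. We claim that
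\[
T^{kn_{i_0}+w_1n_{i_1}+\dots+w_jn_{i_j}}a\in U^{i_j-1}_{s_j}\qquad(0\le j\le d).
\]
For $j=0$ this holds by the choice of $n_{i_0}$. To pass from $j$ to $j+1$, use $U^{i_j-1}_{s_j}\subseteq U^{i_{j+1}}_{s_j}$ and then \eqref{move}. For $j=d$ the point lies in $T^{-t}E$. Therefore $L_w(B)\subseteq A-t$.
\end{proof}

\section{Proving Lemma~\ref{key}}\label{s5}

We first move the relevant average from $X$ to $Z$, by two applications of Lemma~\ref{join}. A change of variables then turns it into a multiple recurrence average.

\begin{lemma}\label{weight}
For $f\in C(X)$, $g\in C(Z)$ and every correlation sequence $c$,
\[
\big|\Lambda_n\big(f(T^{kn}a)-g(T^{kn}z)\big)c(n)\big|\le k\,\|\hat f-g\|_{L^1(\mu_Z)}.
\]
\end{lemma}

\begin{proof}
Let $\tilde c\in\cC_\Theta$ be the sequence obtained from $c$ in Lemma~\ref{C}(c). Let $\nu$ be the limit along $\mathcal U$ of the measures $\E_{l\in I_N}\delta_{(T^la,T^lz,T^l\tilde c)}$ on $X\times Z\times\cC_\Theta$. It is invariant, and its projection to $X\times Z$ is $\rho$. Since $|I_N|/|\Phi_N|\to k$, the mean in the statement equals
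\[
k\int\big(f(x)-g(\pi(x))\big)c'(0)\,d\nu(x,\zeta,c').
\]
By Lemma~\ref{join} we may replace $f$ here by $\hat f\circ\pi$, and the bound follows.
\end{proof}

The next lemma is the only place where the hypothesis on ratios is used. Write each step $e\in\cE$ as $(s_e,s_e+j_e)$. The hypothesis says that the non-zero numbers $j_e/s_e$ are distinct.

\begin{lemma}\label{char}
Let $\alpha:\Z\to[-1,1]$, $F:X^S\to[-1,1]$ and $f_e:X\to[-1,1]$, $e\in\cE$, be measurable. The quantity
\[
\Lambda_n\,\alpha(n)\int F(x)\prod_{e\in\cE}f_e(T^{j_en}x_{s_e})\,d\sigma(x)
\]
does not change when any one $f_e$ is replaced by $\hat f_e\circ\pi$.
\end{lemma}

\begin{proof}
Let $e_0=(s,s+j)$ be the step in question. For $x\in X^S$ define $v_N(x)\in[-1,1]^\Z$ by
\[
v_N(x)(l)=\E_{n\in\Phi_N}\alpha(n)\,F(R^mx)\prod_{e\ne e_0}f_e(T^{j_en+s_em}x_{s_e}),\qquad m=\frac{l-jn}{s},
\]
where terms with $m\notin\Z$ count as zero. As linear forms in $(n,l)$, each of $n$, $m$ and $j_en+s_em$ has a non-zero coefficient of $n$. These coefficients are $1$, $-j/s$ and $s_e(j_e/s_e-j/s)$. So, for fixed $x$, each factor is a function of $n+\theta l$, with $\theta$ in a finite set $\Theta$ that depends only on $\cE$. (Extend each factor by zero to the rational arguments where it is undefined.) Lemma~\ref{C}(b), applied along an arbitrary sequence of points $x$, shows that the distance from $v_N(x)$ to $\cC_\Theta$ tends to zero uniformly in $x$.

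Let $\nu_N$ be the law of $(T^lx_s,T^lv_N(x))$, where $x$ has law $\sigma$ and $l$ is independent and uniform in $\{0,\dots,|s|-1\}$. Since $v_N(Rx)=T^sv_N(x)$, the measure $\nu_N$ is $T\times T$-invariant. Its first marginal is $T$-invariant and at most $|s|\mu$, so it equals $\mu$ by ergodicity.

For each $n$, exactly one $l\in\{0,\dots,|s|-1\}$ makes $m$ an integer, and for this $l$ we have $T^lx_s=T^{jn}(R^mx)_s$. As $R^m$ preserves $\sigma$, every bounded measurable $f$ satisfies
\begin{equation}\label{dual}
|s|\int f(y)c(0)\,d\nu_N(y,c)=\E_{n\in\Phi_N}\alpha(n)\int F(x)\,f(T^{jn}x_s)\prod_{e\ne e_0}f_e(T^{j_en}x_{s_e})\,d\sigma(x).
\end{equation}

The limit $\nu$ of $\nu_N$ along $\mathcal U$ is an invariant measure on $X\times\cC_\Theta$ with first marginal $\mu$. Along $\mathcal U$, the left side of \eqref{dual} tends to $|s|\int f(y)c(0)\,d\nu$. This is clear for continuous $f$, and it extends to all bounded $f$ by approximation in $L^1(\mu)$, because all the first marginals equal $\mu$. By Lemma~\ref{join}, the limit is the same for $f=f_{e_0}$ and for $f=\hat f_{e_0}\circ\pi$.
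\end{proof}

Let $\cE^+=\cE\cup\{(s,s):s\in S\}$.

\begin{prop}\label{swap}
For $f\in C(X)$ and measurable functions $g_s:Z\to[0,1]$, $s\in S$,
\[
\Lambda_n\,f(T^{kn}a)\int\prod_{(s,s')\in\cE^+}g_{s'}(T^{(s'-s)n}\zeta_s)\,d\ts
=\Lambda_h\int\hat f(\zeta_k)\prod_{(s,s')\in\cE^+}g_{s'}(T^{sh}\zeta_{s'})\,d\ts .
\]
\end{prop}

\begin{proof}
Both sides are Lipschitz in each $g_s$ for the $L^1(\mu_Z)$ norm, so we may assume that the $g_s$ are continuous.

The integral on the left is a correlation sequence in $n$, on the system $(Z^S,\ts,R)$. Indeed, the factor indexed by $(s,s')$ is $u(\zeta,\theta n)$, where $\theta=(s'-s)/s$, and $u(\zeta,q)$ equals $g_{s'}(T^{sq}\zeta_s)$ if $sq\in\Z$ and $0$ otherwise.

Given $g\in C(Z)$, replace $f(T^{kn}a)$ by $g(T^{kn}z)$ on the left, and $\hat f$ by $g$ on the right. By Lemma~\ref{weight} and the bound $\ts_k\le k\mu_Z$, each side changes by at most $k\|\hat f-g\|_{L^1(\mu_Z)}$, which can be made arbitrarily small. It remains to see that the two new sides agree. Put
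\[
\Psi(n,m)=g(T^{kn}z)\prod_{(s,s')\in\cE^+}g_{s'}(T^{(s'-s)n+sm}z).
\]
By the definition of $\ts$, the new left side is $\Lambda_n\Lambda_m\Psi(n,m)$. Since $(s'-s)n+s(n+h)=sh+s'n$, the new right side is $\Lambda_h\Lambda_n\Psi(n,n+h)$. They are equal by \eqref{ac} and \eqref{fubini}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $f_s=1_{U_s}$, $g_s=\hat f_s$ and $G(\zeta)=\prod_sg_s(\zeta_s)$. Then $0\le G\le1$ and $\int G\,d\ts=\sigma(\prod_sU_s)>0$. It suffices to prove that
\[
J=\Lambda_n\,f_k(T^{kn}a)\,\sigma\Big(\prod_sU_s(n)\Big)
=\Lambda_n\,f_k(T^{kn}a)\int\prod_{s\in S}f_s(x_s)\prod_{(s,s')\in\cE}f_{s'}(T^{(s'-s)n}x_s)\,d\sigma
\]
is positive. By Lemma~\ref{char}, applied once for each step, we may replace $f_{s'}$ by $g_{s'}\circ\pi$ throughout the second product. Integrating over the fibres in the definition of $\sigma$ then turns each $f_s(x_s)$ into $g_s(\zeta_s)$. The result is the left side of Proposition~\ref{swap} with $f=f_k$, so
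\[
J=\Lambda_h\int g_k(\zeta_k)\prod_{(s,s')\in\cE^+}g_{s'}(T^{sh}\zeta_{s'})\,d\ts .
\]
Let $Q=\prod_{s\in S}|s|$, $L=Q\max_{s\in S}|s|$ and $p=|\cE^+|+1$. We have $g_k(\zeta_k)\ge G(\zeta)$, and for $h=Qh'$ we have $g_{s'}(T^{sh}\zeta_{s'})\ge G(R^{(sQ/s')h'}\zeta)$. Keeping only the multiples of $Q$, we conclude that
\[
J\ge\frac1Q\,\M_{h'}\int\prod_{|i|\le L}G^p\circ R^{ih'}\,d\ts ,
\]
which is positive by Theorem~\ref{rec}.
\end{proof}

\end{document}
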